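\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,float,cite}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Multiuser DC-Programming Without Lipschitz Gradients: An Exact Step-Size Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best-response decomposition method of Alvarado, Scutari, and Pang for multiuser Difference-of-Convex (DC) programs with coupling constraints. Their convergence theorem requires all the cost functions to have Lipschitz gradients. We determine exactly how much smoothness the method needs under a diminishing step-size. Suppose that the coupling terms of the convex part have a gradient with modulus of continuity $\omega$, and that the other terms are merely convex. Then all limit points are stationary, provided that certain explicit series built from $\omega$ and the step-sizes converge. For \emph{every} modulus and \emph{every} nonincreasing step-size rule this condition is also \emph{necessary}, already with two users and fourteen variables. The condition disappears if the concave part is linearized at the best iterate found so far.

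As case studies, we work out the criterion for $\alpha$-H\"older gradients, where it reads $\sum_\nu(\gamma^\nu)^{(1+\alpha)/(1-\alpha)}<\infty$, and for step-sizes of order $1/\nu$, where it reads $\int_0^1\omega(t)^2\,dt/t<\infty$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} resource allocation problems ask a group of users to minimize a sum of DC costs under shared convex constraints. Alvarado, Scutari, and Pang \cite{ASP} proposed a Successive Convex Approximation (SCA) method for such problems. Each user keeps the convex part of its own cost as a function of its own variables and linearizes everything else. The iterate then moves a fraction $\gamma^\nu$ of the way toward the resulting best response. Their main result \cite[Th.~1]{ASP} states that all limit points are stationary if the gradients of all the costs are Lipschitz and the step-size is either small or diminishing and nonsummable. The diminishing rule is attractive in networks because it is fixed in advance and uses no problem constants.

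The Lipschitz assumption excludes common costs, such as $\ell_p$ losses with $1<p<2$. It is nevertheless imposed on the smooth part of the objective, at least locally, in the related and subsequent analyses of SCA with diminishing step-sizes \cite{SFSPP,FSS,RHLP,SFLS,SS,FKLS}. Nonsmooth concave parts are treated in \cite{PRA}, by a different algorithm. For H\"older gradients, guarantees for gradient-type methods with diminishing steps typically ask for $\sum_\nu(\gamma^\nu)^{1+\alpha}<\infty$; see, e.g., \cite{LHLT} for the stochastic case. Line searches are an alternative \cite{Nes,GLZ}, but they give up predetermined steps.

Another line of work replaces smoothness by a Sard-type condition, which holds for instance for semialgebraic costs \cite{BHS,DDKL,BPR,CS}. That condition can fail for DC programs, because a smooth function need not be constant on a connected set of stationary points \cite{Whi}. R\'ios-Zertuche \cite{RZ} used this phenomenon to construct a nonsmooth function on which the subgradient method has nonstationary limit points. These results do not say when the method of \cite{ASP} converges on convex, continuously differentiable data.

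This paper answers that question. Our contributions are:

\noindent$\bullet$ A convergence theorem for the \emph{unchanged} method of \cite{ASP} under an arbitrary modulus of continuity, with no differentiability of the concave part or of the users' private terms.

\noindent$\bullet$ A matching converse for all moduli and all nonincreasing step-size rules. In particular, there is no such rule for which the Lipschitz assumption can simply be deleted from \cite[Th.~1]{ASP}. The converse is the main technical result.

\noindent$\bullet$ A variant, differing only in where the concave part is linearized, whose bounded runs have only stationary limit points under \emph{every} diminishing rule and with \emph{no} condition on the modulus.

The paper is organized as follows. Section~\ref{sec:problem} states the problem. Section~\ref{sec:sca} presents the algorithms and the main theorems, and Section~\ref{sec:dist} discusses their distributed implementation. Section~\ref{sec:appl} specializes the criterion, and Section~\ref{sec:concl} concludes. The theorems are proved in the appendices.

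\section{The Multiuser DC-Program}\label{sec:problem}

There are $I$ users. User $i$ chooses $\x_i\in\mathcal X_i\subseteq\R^{n_i}$. We write $\x=(\x_i,\x_{-i})\in\R^n$ and $\mathcal X\triangleq\prod_i\mathcal X_i$. The problem is
\begin{equation}\label{eq:P}
\begin{array}{ll}
\text{minimize}&\theta(\x)\triangleq\sum_{i=1}^I\big(f_i(\x)-g_i(\x)\big)\\[2pt]
\text{subject to}&\x\in\Xi\triangleq\{\x\in\mathcal X:\mathbf h(\x)\le\mathbf 0\}.
\end{array}
\end{equation}
Let $F\triangleq\sum_if_i$ and $G\triangleq\sum_ig_i$. A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)>0$ for $t>0$. Only its behavior near $0$ will matter.

\noindent\textbf{Assumptions.} We use the following conditions.

\noindent A1) $f_i(\x)=\varphi_i(\x_i)+s_i(\x)$. The functions $\varphi_i$, $s_i$, $g_i$ and the components of $\mathbf h$ are finite and convex on an open convex set containing $\mathcal X$. Each $s_i$ is continuously differentiable. We set $S\triangleq\sum_is_i$.

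\noindent A2) The sets $\mathcal X_i$ are closed and convex.

\noindent A3$_\omega$) There is $L>0$ such that, for all $\x,\y\in\Xi$,
\begin{equation}\label{eq:mod}
\|\nabla S(\x)-\nabla S(\y)\|\le L\,\omega(\|\x-\y\|)+L\|\x-\y\|.
\end{equation}

\noindent A4) Some lower level set of $\theta$ on $\Xi$ is nonempty and compact.

The setting of \cite{ASP} is the special case in which $\varphi_i=0$, $\omega(t)=\min\{t,1\}$, and all the $f_i$ and $g_i$ have Lipschitz gradients.

We call $\bar\x\in\Xi$ \emph{stationary} if it minimizes $F(\x)-\bb^T\x$ over $\Xi$ for some $\bb\in\partial G(\bar\x)$. For differentiable data this is the notion used in \cite{ASP}. In general it is the usual notion of a DC critical point.

\section{An Exact Criterion for Best-Response SCA}\label{sec:sca}

Given $\x\in\Xi$ and $\bb=(\bb_i)_{i=1}^I\in\R^n$, define
\begin{multline*}
\wt\theta(\z;\x,\bb)\triangleq\sum_{i=1}^I\Big[f_i(\z_i,\x_{-i})+\frac{\tau_i}{2}\|\z_i-\x_i\|^2\\
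+\Big(\sum_{j\ne i}\nabla_{\x_i}s_j(\x)-\bb_i\Big)^T(\z_i-\x_i)\Big].
\end{multline*}
For $\bb=\nabla G(\x)$ this is, up to a constant, the approximation of \cite{ASP}. As in that paper, the weights $\tau_i\ge0$ are chosen so that $\wt\theta(\bullet;\x,\bb)$ is strongly convex with a constant $c>0$ independent of $\x$. Any positive weights will do. The best response is
\begin{equation}\label{eq:br}
\wh\x(\x,\bb)\triangleq\operatorname*{argmin}_{\z\in\Xi}\wt\theta(\z;\x,\bb).
\end{equation}

\begin{algorithm}[h]
\textbf{Data}: $(\tau_i)_{i=1}^I$, $\{\gamma^\nu\}$, and $\x^0\in\Xi$. Set $\nu=0$.

(\texttt{S.1}): Choose $\bb^\nu\in\partial G(\x^\nu)$;

(\texttt{S.2}): Compute $\dd^\nu\triangleq\wh\x(\x^\nu,\bb^\nu)-\x^\nu$;

(\texttt{S.3}): Set $\x^{\nu+1}\triangleq\x^\nu+\gamma^\nu\dd^\nu$;

(\texttt{S.4}): Increase $\nu$ by one and return to (\texttt{S.1}).
\caption{Best-response SCA \cite{ASP}}\label{alg:1}
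\end{algorithm}

We consider the diminishing step-size rules
\begin{equation}\label{eq:dim}
\gamma^\nu\in(0,1],\qquad\gamma^\nu\to0,\qquad\textstyle\sum_\nu\gamma^\nu=\infty.
\end{equation}
For $K>0$, let $r_K(\gamma)$ be the largest solution $r\ge0$ of $r=K\omega(\gamma r)$. By concavity, for $r\geq0$,
\begin{equation}\label{eq:r}
r\le K\omega(\gamma r)\iff r\le r_K(\gamma).
\end{equation}
The function $r_K$ is nondecreasing, and $r_K(\gamma)\to0$ as $\gamma\to0$. Our criterion is
\begin{equation}\label{eq:crit}
\sum_{\nu=0}^\infty\gamma^\nu\,r_K(\gamma^\nu)^2<\infty\quad\text{for every }K>0.
\end{equation}

\begin{theorem}\label{th:main}
Let $\omega$ be a modulus and let $\{\gamma^\nu\}$ satisfy \eqref{eq:dim}.

\noindent\emph{(a) Sufficiency:} Suppose that \eqref{eq:crit} holds. Then, for every program \eqref{eq:P} satisfying A1, A2, A3$_\omega$ and A4, the values $\theta(\x^\nu)$ generated by Algorithm~\ref{alg:1} converge, and every limit point of $\{\x^\nu\}$ is stationary. If $\theta$ is coercive on $\Xi$, the iterates are bounded.

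\noindent\emph{(b) Necessity:} Suppose that $\{\gamma^\nu\}$ is nonincreasing and \eqref{eq:crit} fails. Then, for any $\tau_1,\tau_2>0$, there are a two-user program with $\Xi=\R^7\times\R^7$ and a point $\x^0$ such that:

i) $\theta$ is coercive, and $f_1,f_2,g_1,g_2$ are convex and differentiable, each with a gradient satisfying a bound \eqref{eq:mod};

ii) the iterates of Algorithm~\ref{alg:1} are bounded, the values $\theta(\x^\nu)$ do not converge, and some limit point is not stationary.
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:suff} and~\ref{app:nec}.
\end{IEEEproof}

\begin{remark}[On the Lipschitz case]
If $\omega(t)=\min\{t,1\}$, then $r_K(\gamma)=0$ for $\gamma<1/K$. So \eqref{eq:crit} always holds, and we recover the stationarity assertion of \cite[Th.~1(b)]{ASP}. We claim the existence of limit points only under coercivity. Under A4 alone, even with Lipschitz gradients, an early long step can leave the compact level set and land on a slope that descends to infinity.
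\end{remark}

\begin{remark}[On the proofs]
A step can increase $\theta$ only if $\|\dd^\nu\|$ is at most $r_K(\gamma^\nu)$, for a suitable $K$. The increase is then $O(\gamma^\nu r_K(\gamma^\nu)^2)$. Part (a) combines this estimate, which is akin to the one behind universal gradient methods \cite{Nes}, with a classical crossing argument \cite{BT}.

Part (b) shows that increases of this order can accumulate. One coordinate oscillates with speed $r\le r_K(\gamma^\nu)$. The term that a user does \emph{not} linearize is evaluated at the best response, and it turns this oscillation into a drift of the same order. The drift carries the iterates up a fractal arc of stationary points, from whose top they fall back through nonstationary points. The arc goes back to Whitney \cite{Whi}. Closing it with a descent path and moving along it by oscillations are ideas from \cite{RZ}. What is new here is a mechanism that works with convex differentiable components, for a prescribed step-size rule, and at the exact threshold.
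\end{remark}

\subsection{Linearization at the best iterate}

The failure in Theorem~\ref{th:main}(b) can be avoided by refreshing the linearization of $G$ only when the objective reaches a new minimum. This resembles the serious and null steps of bundle methods \cite{dO}, but no step is rejected and the step-sizes remain predetermined.

\begin{algorithm}[h]
Run Algorithm~\ref{alg:1} with (\texttt{S.1}) replaced by:

(\texttt{S.1$'$}): If $\nu=0$ or $\theta(\x^\nu)\le\theta(\y^{\nu-1})$, set $\y^\nu=\x^\nu$ and choose $\bb^\nu\in\partial G(\x^\nu)$. Otherwise set $(\y^\nu,\bb^\nu)=(\y^{\nu-1},\bb^{\nu-1})$.
\caption{SCA with linearization at the best iterate}\label{alg:2}
\end{algorithm}

\begin{theorem}\label{th:best}
Assume A1 and A2, and let $\{\gamma^\nu\}$ be any sequence satisfying \eqref{eq:dim}. If the iterates of Algorithm~\ref{alg:2} are bounded (for instance, if $\Xi$ is bounded), then $\theta(\x^\nu)$ converges and every limit point of $\{\x^\nu\}$ is stationary.
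\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:best}.
\end{IEEEproof}

\begin{remark}[On the differentiability of $s_i$]
The remaining smoothness assumption cannot be removed by using subgradients of $s_i$. Let user 1 control $(y,z)$ with $|y|\le z$, and let user 2 have a single strategy. Take $f_2=|y|+z/2$, $f_1=g_1=g_2=0$ and $\tau_1=1$. With a subgradient $\varsigma=\pm1$ of $|y|$, the best response is the projection of $(y-\varsigma,z-\frac12)$ onto the cone. If $z\le1$, its second coordinate is at most $1$ and at least $\frac12(|y-\varsigma|+z-\frac12)\ge\frac14$. Starting from $z=1$, the iterates therefore keep $\frac14\le z\le1$ under every step-size rule. The only stationary point is the origin.
\end{remark}

\section{Distributed Implementation}\label{sec:dist}

In both algorithms the objective of \eqref{eq:br} is strongly convex and separable across the users, and the vector $\bb^\nu$ enters only through a linear term. The subproblems thus have the form needed for the primal and dual decompositions in \cite[Sec.~IV]{ASP}. Theorem~\ref{th:main} calls for no extra signaling. Algorithm~\ref{alg:2} needs one more scalar sum per iteration, namely $\theta(\x^\nu)$. In return, subgradients of the $g_i$ are exchanged only at the iterations where $\y^\nu$ is updated.

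\section{Applications}\label{sec:appl}

In this section all rules are nonincreasing and satisfy \eqref{eq:dim}. We call a rule \emph{safe for $\omega$} if Algorithm~\ref{alg:1} has only stationary limit points on all programs satisfying A1, A2, A3$_\omega$ and A4. By Theorem~\ref{th:main}, safety is equivalent to \eqref{eq:crit}.

\subsection{Case Study \#1: H\"older gradients}

\begin{corollary}
Let $\omega(t)=\min\{t^\alpha,1\}$ with $0<\alpha<1$. A rule is safe for $\omega$ if and only if
\[
\textstyle\sum_\nu(\gamma^\nu)^{(1+\alpha)/(1-\alpha)}<\infty.
\]
\end{corollary}
\begin{IEEEproof}
For small $\gamma$ we have $r_K(\gamma)=(K\gamma^\alpha)^{1/(1-\alpha)}$.
\end{IEEEproof}

Thus $\gamma^\nu=(\nu+1)^{-q}$, $0<q\le1$, is safe exactly when $q>(1-\alpha)/(1+\alpha)$. All square-summable rules are safe exactly when $\alpha\ge1/3$. For a coupling cost $\|\mathbf H\x-\mathbf a\|_p^p$ with $p=3/2$, every $q>1/3$ is allowed, whereas the condition $\sum_\nu(\gamma^\nu)^{1+\alpha}<\infty$ would require $q>2/3$.

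\subsection{Case Study \#2: Step-sizes of order $1/\nu$}

Rules 1 and 2 of \cite{ASP} are both nonincreasing and of this order.

\begin{corollary}
A rule with $\gamma^\nu=\Theta(1/\nu)$ is safe for $\omega$ if and only if
\[
\int_0^1\frac{\omega(t)^2}{t}\,dt<\infty.
\]
\end{corollary}
\begin{IEEEproof}
For small $\gamma$ we have $r_K(\gamma)\le1$, hence $r_K(\gamma)\le K\omega(\gamma)$. If $\omega(\gamma^2)\ge\gamma$, then $r_1(\gamma)\ge\gamma$ by \eqref{eq:r}, hence $r_1(\gamma)\ge\omega(\gamma^2)$. So $\omega(\gamma^2)\le\max\{\gamma,r_1(\gamma)\}$ in all cases. Now $\sum_\nu(\gamma^\nu)^3<\infty$, and each of the series $\sum_\nu\nu^{-1}\omega(\nu^{-1})^2$ and $\sum_\nu\nu^{-1}\omega(\nu^{-2})^2$ converges exactly when the integral does.
\end{IEEEproof}

For example, these rules tolerate the modulus $(\log(1/t))^{-q}$ exactly when $q>1/2$.

\subsection{Case Study \#3: Universal guarantees}

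\begin{corollary}
\emph{(a)} All rules are safe for $\omega$ if and only if $\omega(t)=O(t)$. \emph{(b)} No rule is safe for all moduli.
\end{corollary}
\begin{IEEEproof}
(a) If $\omega(t)=O(t)$, then $r_K(\gamma)=0$ for small $\gamma$. Otherwise $\omega(t)/t\to\infty$ as $t\to0$, so $r_1(\gamma)>0$ for all $\gamma>0$. A rule that stays long enough at each value $2^{-j}$ then violates \eqref{eq:crit}.

(b) Choose $\nu_j$ with $\sum_{\nu\le\nu_j}\gamma^\nu\ge8^j$, and let $\omega(t)=\sum_{j\ge1}\min\{2^{-j},t/\gamma^{\nu_j}\}$. By \eqref{eq:r}, $r_1(\gamma^\nu)\ge2^{-j}$ for $\nu\le\nu_j$. So the series in \eqref{eq:crit}, with $K=1$, is at least $2^j$ for every $j$.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

We replaced the Lipschitz assumption in the convergence theorem for best-response SCA by an explicit condition linking the step-sizes to a modulus of continuity, and proved that the condition cannot be weakened. Linearizing the concave part at the best iterate removes the condition for bounded runs. Sufficiency holds for all diminishing rules, but we proved necessity only for nonincreasing ones. We also did not determine the smallest dimension in which necessity holds.

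\appendices

\section{Proof of Theorem \ref{th:main}(a)}\label{app:suff}

We first prove two lemmas, which do not use A3$_\omega$.

\begin{lemma}\label{lem:br}
Assume A1 and A2. For $\x\in\Xi$ and $\bb\in\R^n$, let $\dd=\dd(\x,\bb)\triangleq\wh\x(\x,\bb)-\x$.

\noindent\emph{(a):} For $\gamma\in(0,1]$, $\x^+=\x+\gamma\dd$ and $e=\|\nabla S(\x^+)-\nabla S(\x)\|$,
\[
F(\x^+)-F(\x)-\bb^T(\x^+-\x)\le-\gamma\|\dd\|\big(\tfrac c2\|\dd\|-e\big).
\]

\noindent\emph{(b):} $\dd(\bullet,\bullet)$ is bounded on bounded sets.

\noindent\emph{(c):} If $(\x^j,\bb^j)\to(\bar\x,\bar\bb)$ and $\dd(\x^j,\bb^j)\to\mathbf0$, then $\bar\x$ minimizes $F(\x)-\bar\bb^T\x$ over $\Xi$.
\end{lemma}
\begin{IEEEproof}
Let $\Phi(\x)\triangleq\sum_i\varphi_i(\x_i)$. Strong convexity gives $\wt\theta(\x+\dd;\x,\bb)-\wt\theta(\x;\x,\bb)\le-\frac c2\|\dd\|^2$. Since each $s_i(\bullet,\x_{-i})$ is convex and $\tau_i\ge0$, it follows that
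\begin{equation}\label{eq:basic}
\Phi(\x+\dd)-\Phi(\x)+(\nabla S(\x)-\bb)^T\dd\le-\tfrac c2\|\dd\|^2.
\end{equation}
By convexity, $\Phi(\x^+)-\Phi(\x)\le\gamma(\Phi(\x+\dd)-\Phi(\x))$ and $S(\x^+)-S(\x)\le\gamma\nabla S(\x^+)^T\dd$. This proves (a).

For $\mathbf a\in\partial\Phi(\x)$, \eqref{eq:basic} gives $\|\dd\|\le\frac2c\|\mathbf a+\nabla S(\x)-\bb\|$, which proves (b).

In (c), continuity shows that $\bar\x$ minimizes $\wt\theta(\bullet;\bar\x,\bar\bb)$ over $\Xi$. This function has the same directional derivatives at $\bar\x$ as the convex function $F(\x)-\bar\bb^T\x$.
\end{IEEEproof}

\begin{lemma}\label{lem:cross}
Let $\x^{\nu+1}=\x^\nu+\gamma^\nu\dd^\nu$ with $\sum_\nu\gamma^\nu=\infty$, and let $\{V^\nu\}$ be a convergent real sequence. Suppose that, for every $\eta>0$,
\begin{equation}\label{eq:V}
V^{\nu+1}\le V^\nu-\tfrac c4\gamma^\nu\|\dd^\nu\|^2
\end{equation}
for all large $\nu$ with $\|\dd^\nu\|\ge\eta$. Then every limit point $\bar\x$ of $\{\x^\nu\}$ is the limit of a subsequence along which $\dd^\nu\to\mathbf0$.
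\end{lemma}
\begin{IEEEproof}
Otherwise there are $\rho,\eta>0$ such that $\|\dd^\nu\|\ge\eta$ for all large $\nu$ with $\|\x^\nu-\bar\x\|\le2\rho$. The iterates cannot remain in this ball, since \eqref{eq:V} would give $V^\nu\to-\infty$. So they travel infinitely often from the ball of radius $\rho$ to the outside of the ball of radius $2\rho$. Each trip has length at least $\rho$ and lowers $V^\nu$ by at least $c\eta\rho/4$. This contradicts the convergence of $V^\nu$.
\end{IEEEproof}

To prove the theorem, let $K=8L/c$ and take $\nu$ so large that $L\gamma^\nu\le c/8$. Since $\bb^\nu\in\partial G(\x^\nu)$, Lemma~\ref{lem:br}(a) and \eqref{eq:mod} yield
\begin{multline*}
\theta(\x^{\nu+1})\le\theta(\x^\nu)-\tfrac c4\gamma^\nu\|\dd^\nu\|^2\\
+\tfrac c8\gamma^\nu\|\dd^\nu\|\big(K\omega(\gamma^\nu\|\dd^\nu\|)-\|\dd^\nu\|\big).
\end{multline*}
By \eqref{eq:r}, the last term is negative if $\|\dd^\nu\|>r_K(\gamma^\nu)$. Otherwise it is at most $\frac c8\gamma^\nu r_K(\gamma^\nu)^2$. Hence
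\[
V^\nu\triangleq\theta(\x^\nu)+\tfrac c8\textstyle\sum_{j\ge\nu}\gamma^jr_K(\gamma^j)^2
\]
satisfies \eqref{eq:V} for all large $\nu$. By A4, $\theta$ is bounded below, so $V^\nu$ and $\theta(\x^\nu)$ converge. Under coercivity this bounds the iterates.

Given a limit point $\bar\x$, take the subsequence provided by Lemma~\ref{lem:cross}. Along a further subsequence, $\bb^\nu\to\bar\bb\in\partial G(\bar\x)$. By Lemma~\ref{lem:br}(c), $\bar\x$ is stationary.\hfill$\blacksquare$

\section{Proof of Theorem \ref{th:main}(b)}\label{app:nec}

Fix $K$ for which the series in \eqref{eq:crit} diverges. After rescaling each user's variables, we may assume $\tau_1=\tau_2=\frac12$. Both users will follow the same trajectory
\[
z_\nu=(p_\nu,y_\nu),\quad p_\nu=(\xi_\nu,\zeta_\nu)\in\R^4\times\mathbb C,\quad y_\nu\in\R.
\]
The component $\xi$ goes around a loop, $\zeta$ acts as a clock, and $y$ oscillates. We construct the trajectory first and the functions afterwards.

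We choose a large integer $N$, set $\epsilon=2\pi/N$, and then choose a small $\delta>0$. Constants denoted by $C$ or hidden in $O(\cdot)$ may depend on $N$, but not on $\delta$, $\nu$ or the index $k$ introduced below. On any Euclidean space, $\sigma$ denotes a fixed smooth function with values in $[0,1]$, equal to $1$ on the closed unit ball and to $0$ outside the open ball of radius $2$. We also fix a smooth $\chi\ge0$ supported in $[0.4,0.6]$ with $\int\chi=1$.

\subsection{The loop}

We use two known results.

\noindent E1) There is a curve $\Gamma_0:[0,1]\to\R^3$ for which $\|\Gamma_0(s)-\Gamma_0(s')\|/\sqrt{|s-s'|}$ is bounded above and away from zero \cite[Sec.~4]{Ass}. This also follows by restricting the embedding of \cite{Wu} to the singular line.

\noindent E2) Let values $a(z)$ and vectors $n(z)$ be given on a compact set. Suppose that $|a(z')-a(z)-n(z)^T(z'-z)|\le C\|z-z'\|^2$ and $\|n(z)-n(z')\|\le C\|z-z'\|$ on this set. Then they are the values and gradients of a function with globally Lipschitz gradient (Whitney's extension theorem; see \cite[Ch.~VI]{Ste}).

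\begin{lemma}\label{lem:loop}
There are a coercive function $W_0$ on $\R^4$ with $\frac1{10}$-Lipschitz gradient, a curve $\Gamma:[0,1]\to\R^4$, and constants $\kappa>0$ and $\kappa'\in(0,\frac1{10}]$ such that, with $D=\Gamma(1)-\Gamma(0)$,
\begin{gather}
\kappa\sqrt{|s-s'|}\le\|\Gamma(s)-\Gamma(s')\|\le\sqrt{|s-s'|},\label{eq:snow}\\
\nabla W_0(\Gamma(s))=0,\quad\nabla W_0(\Gamma(0)+\lambda D)=\kappa'\lambda(1-\lambda)D\notag
\end{gather}
for all $s,s',\lambda\in[0,1]$.
\end{lemma}
\begin{IEEEproof}
A small multiple $\Gamma$ of $(\Gamma_0(s),\sqrt{s(1-s)})$ satisfies \eqref{eq:snow}. Call its image the \emph{arc}, and the segment joining its ends the \emph{chord}. Prescribe the value $s$ and gradient $0$ at $\Gamma(s)$. Prescribe the value $3\lambda^2-2\lambda^3$ and gradient $6\lambda(1-\lambda)D/\|D\|^2$ at $\Gamma(0)+\lambda D$.

The conditions of E2 hold on the arc by \eqref{eq:snow}, and on the chord by Taylor's formula. Let $z=\Gamma(s)$ with $s\le\frac12$, and let $z'$ be on the chord. The fourth coordinate shows that $\sqrt s\le C\|z-z'\|$, so both points are within $C\|z-z'\|$ of $\Gamma(0)$. Their values are then $O(\|z-z'\|^2)$ and their gradients are $O(\|z-z'\|)$, which gives the conditions for this pair. The case $s\ge\frac12$ is symmetric.

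Take the extension given by E2. Add a large multiple of the squared distance to a ball containing the arc, to make it coercive. Finally multiply it by a small constant.
\end{IEEEproof}

\subsection{The trajectory of $p$}

Let $h_\nu=\delta\gamma^\nu$ and $W(p)=W_0(\xi)+\frac\epsilon2|\zeta|^2$. Start from $\xi_0=\Gamma(0)$ and $\zeta_0=1$. We write
\[
\zeta_\nu=\exp\big(\epsilon\,[(1+\ii)\phi_\nu-t_\nu]\big),\qquad\phi_0=t_0=0,
\]
where the real numbers $\phi_\nu,t_\nu$ are updated using the principal logarithm of $\zeta_{\nu+1}/\zeta_\nu$. \emph{Window $k$} is the set of indices with $k\le t_\nu<k+1$. In it we put $\chi_\nu=\chi(t_\nu-k)$ and
\begin{equation}\label{eq:slow}
\begin{aligned}
\xi_{\nu+1}&=\xi_\nu+h_\nu\big(\chi_\nu\beta_k-\nabla W_0(\xi_\nu)\big),\\
\zeta_{\nu+1}&=\zeta_\nu+\epsilon h_\nu\big((1+\ii)a_k\chi_\nu-1\big)\zeta_\nu,
\end{aligned}
\end{equation}
where $a_k\in[0,2]$ and $\beta_k\in\R^4$ are chosen at the start of the window. Expanding the logarithm gives
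\[
t_{\nu+1}-t_\nu=h_\nu+O(h_\nu^2),\quad\phi_{\nu+1}-\phi_\nu=a_kh_\nu\chi_\nu+O(h_\nu^2).
\]
So the windows are finite and consecutive. Over each of them, both $\sum h_\nu$ and $\Sigma_k\triangleq\sum h_\nu\chi_\nu$ equal $1+O(\delta)$.

A window will be either \emph{idle}, meaning $a_k=0$ and $\beta_k=0$, or \emph{active}. Let $A_k$ be the number of active windows before window $k$, and define the \emph{scale}
\[
w_k\triangleq e^{-\epsilon(k-A_k)}\le1.
\]
An idle window multiplies the scale by $e^{-\epsilon}$. An active window leaves it unchanged.

\emph{Choice of $a_k$.} In an idle window $\phi_\nu$ is constant. In an active window we take $a_k=A_k+1-\phi$, where $\phi$ is the value at its start. The final value is then $A_k+1+O(\delta)$, and errors do not accumulate. By induction, every window $k$ starts with $\phi=A_k+O(\delta)$. Hence $a_k\in[0,2]$, and
\begin{equation}\label{eq:size}
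\big|\log(|\zeta_\nu|/w_k)\big|\le2\epsilon\quad\text{throughout window }k.
\end{equation}

\emph{Choice of the active windows.} Let $\nu_k$ be the first index of window $k$. Let $\bar\nu_k$ be the first index with $\sum_{\nu_k\le\nu<\bar\nu_k}h_\nu\ge2$, and set $R_k\triangleq r_K(\gamma^{\bar\nu_k})$. Then $\nu_{k+1}\le\bar\nu_k\le\nu_{k+3}$. Since the step-sizes are nonincreasing, so is $R_k$. Moreover, $r_K(\gamma^\nu)\ge R_k$ in window $k$, and $r_K(\gamma^\nu)\le R_k$ in window $k+3$. The latter implies
\begin{equation}\label{eq:Rdiv}
\textstyle\sum_kR_k^2=\infty.
\end{equation}
Window $k$ is declared active if $w_k\le R_k$ and its initial point $\xi$ falls under one of the following cases. Each case assigns a target.

\noindent$-$\emph{Climb}: $\xi=\Gamma(s)$ with $s<1$. The target is $\Gamma(\min\{1,s+w_k^2\})$.

\noindent$-$\emph{Launch}: $\xi=\Gamma(1)$. The target is $\Gamma(1)-\frac14w_kD$.

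\noindent$-$\emph{Landing}: $\xi=\Gamma(0)+\lambda D$ with $0<\lambda\le\frac14w_k$. The target is $\Gamma(0)$.

Let $q_k$ be $\Gamma(s)$, $\Gamma(1)$ or $\Gamma(0)$, respectively. Then $\nabla W_0(q_k)=0$, and the initial point and the target are both within $w_k$ of $q_k$.

\emph{Choice of $\beta_k$.} The numbers $\chi_\nu$ do not depend on $\beta_k$. By the discrete Gronwall inequality, each $\xi_\nu$ in the window is a Lipschitz function of $\beta_k$ with constant $e^{1/5}\Sigma_k$. So $\xi_{\nu_{k+1}}-\Sigma_k\beta_k$ is Lipschitz in $\beta_k$ with constant $\frac15e^{1/5}\Sigma_k\le\frac14\Sigma_k$. By the contraction principle, we can choose $\beta_k$ so that $\xi_{\nu_{k+1}}$ is exactly the target. For $\beta_k=0$ the endpoint would be within $e^{1/5}w_k$ of $q_k$. Therefore $\Sigma_k\|\beta_k\|\le\frac43(1+e^{1/5})w_k\le3w_k$, and
\begin{equation}\label{eq:near}
\|\xi_\nu-q_k\|\le5w_k\quad\text{throughout an active window }k.
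\end{equation}

In an idle window a point of the arc does not move. On the open chord, an idle step maps $\lambda$ to $\lambda-h_\nu\kappa'\lambda(1-\lambda)\in(0,1)$. So an idle window lowers $\lambda$ by at most $\frac1{20}$, and it changes each of $\lambda$ and $1-\lambda$ by a factor of at most $\frac54$. In particular, at least ten idle windows separate a launch from the next landing.

\begin{lemma}\label{lem:laps}
If $\epsilon<\kappa'/4$, there are infinitely many launches and landings. Consequently $w_k\to0$.
\end{lemma}
\begin{IEEEproof}
Suppose first that all late windows are idle. If $\xi$ is on the open chord, then $\lambda$ eventually shrinks at least by the factor $e^{-\kappa'/4}$ per window, so eventually $\lambda\le w_k/4$. Whether $\xi$ is on the chord or on the arc, we must then have $w_k>R_k$ for all large $k$. Since $w_k$ decays geometrically, this contradicts \eqref{eq:Rdiv}.

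So there are infinitely many active windows. Suppose that there are only finitely many launches. Then all late active windows are climbs that increase $s$ by $w_k^2$, and $\sum w_k^2$ over the active windows is finite. The sum over the idle windows is geometric. Hence $\sum_kw_k^2<\infty$, and there are infinitely many idle windows. Each late idle window has $w_k>R_k$. Since $R_k$ is nonincreasing, induction gives $w_k\ge e^{-\epsilon}R_k$ for all large $k$. This again contradicts \eqref{eq:Rdiv}.
\end{IEEEproof}

\subsection{Separation of the windows}

Let $t(\zeta)\triangleq(\arg\zeta-\log|\zeta|)/\epsilon\in\R/N\mathbb Z$, so that $t(\zeta_\nu)=t_\nu$ modulo $N$. For an active window $k$, let $Q_k$ be the open set of points $(\xi,\zeta)$ with
\[
t(\zeta)\in(k,k+1),\quad\Big|\log\frac{|\zeta|}{w_k}\Big|<3\epsilon,\quad\|\xi-q_k\|<7w_k.
\]

\begin{lemma}\label{lem:sep}
If $N$ is large enough, the sets $Q_k$ are pairwise disjoint, and $Q_k$ contains no point $p_\nu$ of any other window.
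\end{lemma}
\begin{IEEEproof}
Let $k'\ne k$. Suppose that $(\xi,\zeta)\in Q_k$ is a point of window $k'$, or that $k'$ is active and $(\xi,\zeta)\in Q_k\cap Q_{k'}$. The value of $t(\zeta)$ forces $k'\equiv k$ modulo $N$. Also $|\log(w_k/w_{k'})|<6\epsilon$, by \eqref{eq:size} and the definition of these sets.

Consider the windows from $k$ to $k'$, inclusive. There are at least $N+1$ of them, at most six are idle, and all their scales lie in $[w_k/2,2w_k]$. They cannot include a launch followed by a landing. So they include at most one landing, at most one launch, and at least $N-7$ climbs. These climbs belong to a single ascent, say from $\Gamma(s)$ to $\Gamma(s')$, and
\[
s'-s\ge(N-8)w_k^2/4.
\]
The first window of the range is the first climb, or an idle window at $\Gamma(s)$, or the landing, or an idle window at most six windows before the landing. In the last two cases $s=0$. In every case its points $\xi_\nu$, and the $\xi$-projection of its set $Q$ if it is active, lie within $16w_k$ of $\Gamma(s)$. In the same way, those of the last window lie within $16w_k$ of $\Gamma(s')$. Thus $\|\Gamma(s)-\Gamma(s')\|\le32w_k$. By \eqref{eq:snow}, this is impossible once $\kappa\sqrt{N-8}>64$.
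\end{IEEEproof}

We now fix $N$ so that Lemmas~\ref{lem:laps} and~\ref{lem:sep} hold. For an active $k$, let $\rho_k(p)\in[0,1]$ be a product of fixed smooth cutoffs in the variables
\[
t(\zeta)-k,\qquad\epsilon^{-1}\log(|\zeta|/w_k),\qquad(\xi-q_k)/w_k.
\]
We take it compactly supported in $Q_k$, and equal to $1$ when these variables lie in $[0.1,0.9]$, in $[-2,2]$, and in the closed ball of radius $5$, respectively. Define the vector field
\[
u_k(p)\triangleq\rho_k(p)\,\chi(t(\zeta)-k)\,\big(\beta_k,\ \epsilon a_k(1+\ii)\zeta\big).
\]
For $j\le2$, the derivatives of order $j$ of $\rho_k$ and $u_k$ are $O(w_k^{-j})$ and $O(w_k^{1-j})$, respectively. Let $u\triangleq\sum_ku_k$. Here and below, sums over $k$ run over the active windows. By \eqref{eq:size}, \eqref{eq:near} and Lemma~\ref{lem:sep}, the recursion \eqref{eq:slow} reads
\begin{equation}\label{eq:p}
p_{\nu+1}=p_\nu+\gamma^\nu\delta\big(u(p_\nu)-\nabla W(p_\nu)\big)\quad\text{for all }\nu.
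\end{equation}

\subsection{The oscillating coordinate}

In idle windows we set $y_\nu=0$. Consider an active window $k$, and write $w=w_k$. Let $m$ and $m'$ be its first indices with $t_\nu-k\ge0.2$ and $t_\nu-k\ge0.7$, respectively. Define
\[
Y_{m'}=\tfrac12\gamma^{m'}w,\qquad Y_\nu=\gamma^\nu w-Y_{\nu+1}\quad(m<\nu<m').
\]
Since the step-sizes are nonincreasing, backward induction gives
\[
\tfrac12\gamma^{m'}w\le Y_\nu\le\gamma^\nu w-\tfrac12\gamma^{m'}w\qquad(m<\nu\le m').
\]
Set $y_\nu=(-1)^\nu Y_\nu$ for $m<\nu\le m'$, and $y_\nu=0$ in the rest of the window. The velocities $\dot y_\nu\triangleq(y_{\nu+1}-y_\nu)/\gamma^\nu$ vanish in the window outside $[m,m']$. They satisfy $|\dot y_\nu|\le w$ and
\begin{equation}\label{eq:on}
\dot y_\nu=-w\operatorname{sgn}y_\nu\qquad(m<\nu<m').
\end{equation}

We next realize these velocities as gradients. If $j\in\{m,m'\}$ and $\nu\ne j$, then $|t_\nu-t_j|\ge\frac12\delta\gamma^{m'}$. The function $t(\bullet)$ is $O(1/w)$-Lipschitz near $\zeta_j$. So, for a small constant $c_0\le\frac12$ and
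\[
\ell\triangleq c_0\delta\gamma^{m'}w,
\]
the closed ball of radius $\ell$ about $z_j$ contains no other iterate of the window.

Let $H$ be the Huber function: $H(z)=\frac12\|z\|^2$ for $\|z\|\le1$, and $H(z)=\|z\|-\frac12$ otherwise. With $j$ ranging over $\{m,m'\}$, put
\begin{align*}
P_k(z)&=w\ell H\Big(\frac y\ell\Big)+\sum_j\mu_j(y-y_j)\,\sigma\Big(\frac{2(z-z_j)}{\ell}\Big),\\
E_k(z)&=C_1w\ell\sum_jH\Big(\frac{z-z_j}{\ell}\Big).
\end{align*}
Here $\mu_m=-\dot y_m$ and $\mu_{m'}=-\frac12w\operatorname{sgn}y_{m'}$. Since $Y_\nu\ge\ell$, we have $\nabla P_k(z_\nu)=(0,-\dot y_\nu)$ for $m\le\nu\le m'$. At the other iterates of the window, $P_k$ and $\nabla P_k$ vanish.

The $j$th bump in $P_k$ is supported in the ball of radius $\ell$ about $z_j$, and its Hessian is $O(w/\ell)$. On that ball the Hessian of $E_k$ is at least $C_1w/\ell$ times the identity, almost everywhere. So, for a large constant $C_1$, both $E_k$ and $P_k+E_k$ are convex. Let $\varrho_k(z)=\rho_k(p)\sigma(y/w_k)$, and define
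\[
F_0\triangleq\sum_k\varrho_k\,(P_k+E_k),\qquad G_0\triangleq\sum_k\varrho_kE_k.
\]

\begin{lemma}\label{lem:osc}
The functions $F_0$ and $G_0$ are bounded and differentiable, and their gradients satisfy a bound \eqref{eq:mod}. Both become convex after adding a multiple of $\|z\|^2$. Moreover,
\begin{equation}\label{eq:y}
\nabla(F_0-G_0)(z_\nu)=(0,-\dot y_\nu)\quad\text{for all }\nu.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $B$ be $E_k$ or $P_k+E_k$, and let $w=w_k$. On the support of $\varrho_k$ we have $B=O(w^2)$ and $\nabla B=O(w)$. The same bounds hold for $\varrho_kB$. The supports are disjoint and $w_k\to0$, so both series converge uniformly, together with their gradients.

Almost everywhere, $\nabla^2(\varrho_kB)=\varrho_k\nabla^2B+O(1)$. Since $B$ is convex, this Hessian is bounded below uniformly in $k$. By disjointness the same bound holds for the partial sums, and the convexity claim passes to the limit.

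The Hessian is also $O(w/\ell)$. So, for $t=\|z-z'\|$, the gradients of $\varrho_kB$ at $z$ and $z'$ differ by at most
\[
(C/\delta)\min\{w,\ t/\gamma^{m'}\}.
\]
The window is active, so $w\le R_k\le r_K(\gamma^{m'})$, that is, $w\le K\omega(\gamma^{m'}w)$. The minimum above is therefore at most $K\omega(t)$. This follows from monotonicity of $\omega$ when $t\ge\gamma^{m'}w$, and from concavity when $t\le\gamma^{m'}w$. At most two terms of each series have $z$ or $z'$ in their support, which proves the bound \eqref{eq:mod}.

Finally, $\varrho_k(z_\nu)=1$ and $\nabla\varrho_k(z_\nu)=0$ for $m\le\nu\le m'$. Together with Lemma~\ref{lem:sep} and the properties of $P_k$, this gives \eqref{eq:y}.
\end{IEEEproof}

\subsection{The DC program}

For $v=(v_p,v_y)$ and $z=(p,y)$ in $\R^7$, define
\[
\Psi(v,z)\triangleq-\delta\sum_ku_k(p)^Tv_p\ \sigma\Big(\frac{v_p}{w_k}\Big)\Big[1-\sigma\Big(\frac{2v_y}{w_k}\Big)\Big].
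\]
For $j\le2$, the derivatives of order $j$ of the $k$th term are $O(\delta w_k^{2-j})$. The terms have disjoint supports and vanish near $v=0$. Hence $\Psi$ is bounded, its gradient is $O(\delta)$-Lipschitz, and
\begin{equation}\label{eq:diag}
\Psi(0,z)=0,\qquad\nabla\Psi(0,z)=0\quad\text{for all }z.
\end{equation}

Let $v_\nu\triangleq(z_{\nu+1}-z_\nu)/\gamma^\nu$. We claim that
\begin{equation}\label{eq:rect}
\nabla_v\Psi(v_\nu,z_\nu)=(-\delta u(p_\nu),0)\quad\text{for all }\nu.
\end{equation}
This is clear if $u(p_\nu)=0$. Otherwise $\nu$ lies in an active window $k$ and $\chi_\nu\ne0$, so $m<\nu<m'$. By \eqref{eq:on}, the $y$-component of $v_\nu$ has absolute value $w_k$. By \eqref{eq:size}, \eqref{eq:near} and \eqref{eq:p}, its $p$-component has norm at most $C\delta w_k$, which is at most $w_k$ for small $\delta$. Both cutoff factors in the $k$th term then equal $1$ and have zero gradient. This proves \eqref{eq:rect}.

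By Lemma~\ref{lem:osc}, for a large $M$ the functions
\begin{align*}
\bar F(z)&\triangleq F_0(z)+\delta W(p)+(\max\{|y|-1,0\})^2+M\|z\|^2,\\
\bar G(z)&\triangleq G_0(z)+M\|z\|^2
\end{align*}
are convex. Their difference $\Theta\triangleq\bar F-\bar G$ is coercive. For $\x=(\x_1,\x_2)\in\R^7\times\R^7$, let
\begin{align*}
f_1(\x)&\triangleq\Psi(\x_1-\x_2,\x_2)+\tfrac14\|\x\|^2+\bar F(\x_2),\\
g_1(\x)&\triangleq\tfrac14\|\x\|^2+\bar G(\x_2).
\end{align*}
Define $f_2$ and $g_2$ by exchanging $\x_1$ and $\x_2$. For small $\delta$, the first two terms of $f_1$ have a convex sum. So all four functions are convex, and their gradients satisfy a bound \eqref{eq:mod}. The objective $\theta$ differs from $\Theta(\x_1)+\Theta(\x_2)$ by a bounded function, hence is coercive. This proves i).

At a point $\x=(z,z)$ the two users have the same strongly convex subproblem. By \eqref{eq:diag} and $\tau_i=\frac12$, its solution $z+v$ is characterized by
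\[
v+\nabla_v\Psi(v,z)+\nabla\Theta(z)=0.
\]
Since $|y_\nu|\le1$, \eqref{eq:y} gives $\nabla\Theta(z_\nu)=(\delta\nabla W(p_\nu),-\dot y_\nu)$. By \eqref{eq:p} and \eqref{eq:rect}, $v_\nu$ solves the equation for $z=z_\nu$. Thus Algorithm~\ref{alg:1}, started at $(z_0,z_0)$, generates exactly the bounded sequence $\x^\nu=(z_\nu,z_\nu)$.

By Lemma~\ref{lem:laps}, the iterates descend the chord infinitely often. Each descent includes an iterate with $\lambda\in[\frac14,\frac34]$, at which
\[
\|\nabla\theta(\x^\nu)\|\ge\delta\|\nabla W_0(\xi_\nu)\|\ge\tfrac3{16}\delta\kappa'\|D\|.
\]
Since $\nabla\theta$ is continuous, a limit point of these iterates is not stationary. During a descent $\theta(\x^\nu)=2\delta W(p_\nu)$, and $W_0$ drops by at least a fixed positive amount. So $\theta(\x^\nu)$ does not converge. This proves ii).\hfill$\blacksquare$

\section{Proof of Theorem \ref{th:best}}\label{app:best}

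The iterates are bounded, hence so are $\bb^\nu$ and, by Lemma~\ref{lem:br}(b), $\dd^\nu$. Since $\gamma^\nu\to0$ and $\nabla S$ is uniformly continuous on compact sets,
\[
e^\nu\triangleq\|\nabla S(\x^{\nu+1})-\nabla S(\x^\nu)\|\to0.
\]
Let $\theta^\star$ be the limit of the nonincreasing sequence $\theta(\y^\nu)$. Define the convex majorant of $\theta$
\[
M^\nu(\x)\triangleq F(\x)-G(\y^\nu)-(\bb^\nu)^T(\x-\y^\nu),
\]
and let $V^\nu\triangleq M^\nu(\x^\nu)\ge\theta(\x^\nu)\ge\theta^\star$. Either $M^{\nu+1}=M^\nu$ or $V^{\nu+1}=\theta(\x^{\nu+1})$. In both cases $V^{\nu+1}\le M^\nu(\x^{\nu+1})$, and Lemma~\ref{lem:br}(a) gives
\begin{equation}\label{eq:Vbest}
V^{\nu+1}\le V^\nu-\gamma^\nu\|\dd^\nu\|\big(\tfrac c2\|\dd^\nu\|-e^\nu\big).
\end{equation}

We claim that $V^\nu\to\theta^\star$ along every subsequence on which $\dd^\nu\to\mathbf0$. We may pass to a further subsequence on which $(\x^\nu,\y^\nu,\bb^\nu)\to(\bar\x,\bar\y,\bar\bb)$. Then
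\[
V^\nu-\theta(\y^\nu)\to\big(F(\bar\x)-\bar\bb^T\bar\x\big)-\big(F(\bar\y)-\bar\bb^T\bar\y\big).
\]
The limit is nonpositive by Lemma~\ref{lem:br}(c). Since $V^\nu\ge\theta^\star$, the claim follows.

By \eqref{eq:Vbest}, $V^\nu$ can increase only when $\|\dd^\nu\|<2e^\nu/c$, and then only by $o(1)$. If it increases finitely often, it converges. Otherwise the claim shows that its values just after the increases tend to $\theta^\star$, so it converges in this case too. Because $e^\nu\to0$, Lemma~\ref{lem:cross} applies.

Let $\bar\x$ be a limit point. Take a subsequence along which $\dd^\nu\to\mathbf0$ and $(\x^\nu,\y^\nu,\bb^\nu)\to(\bar\x,\bar\y,\bar\bb)$. The claim identifies $\lim V^\nu=\theta^\star$, so the whole sequence $\theta(\x^\nu)$ converges to $\theta^\star$. Moreover,
\[
0=\lim\big(V^\nu-\theta(\x^\nu)\big)=G(\bar\x)-G(\bar\y)-\bar\bb^T(\bar\x-\bar\y).
\]
Since $\bar\bb\in\partial G(\bar\y)$, this equality implies $\bar\bb\in\partial G(\bar\x)$. By Lemma~\ref{lem:br}(c), $\bar\x$ is stationary.\hfill$\blacksquare$

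\end{document}
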